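# Black hole state counting in loop quantum gravity at large area: all orders and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large area behavior of black hole entropy and of the degeneracy spectrum in loop quantum gravity, for the $U(1)$ and $SU(2)$ countings, with the projection constraint and without smoothing. The entropy has a complete asymptotic expansion in inverse powers of the area $a$, with no oscillating term at any order. What is left of the staircase seen in small black holes has an amplitude between $\exp[-(\log a)^2/4\pi\gamma]$ and $\exp[-(\log a)^{3/2}/\log\log a]$. An explicit bound puts it below $10^{-98}$ for a solar mass. We also obtain an asymptotic formula for the envelope of the degeneracy spectrum. Its bands disappear, and the most degenerate eigenvalues obey the area law with a correction $-(\log a)^2/4\pi\gamma$, followed by fractional powers of $\log a$ that come from the Pell equation.

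## I. Introduction

In loop quantum gravity the entropy of a black hole is found by counting the states of a quantum isolated horizon [1]. The prescriptions of Domagala and Lewandowski (DL) [2,3], Ghosh and Mitra (GM) [4], and Engle, Noui and Perez (ENP) [5] all lead to the Bekenstein-Hawking law for a suitable Immirzi parameter $\gamma$, with a logarithmic correction.

For small horizons the entropy grows in evenly spaced steps, and the most degenerate area eigenvalues gather in bands [6]. Agullo, Barbero, Borja, Diaz-Polo and Villaseñor [7] described this structure in detail by means of the Pell equation and generating functions. Their main open problem was whether it survives for macroscopic black holes, which would give an effectively equidistant spectrum of the type proposed in [8]. They also warned that astrophysical black holes might lie outside the asymptotic regime. The difficulty is that the Laplace transform of the number of states has complex poles whose real parts accumulate at the leading pole [9].

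Two later papers gave partial answers (see [10] for a review of the subject). Barbero and Villaseñor [11] showed that the steps fade in a Gaussian model of the bands, and noted that the model cannot exclude a revival at larger areas. Cao and Barrau [12] proved damping at leading order, for smooth area windows of fixed width and without the projection constraint. They left open the error term, the removal of the smoothing and the inclusion of the constraint. A series in inverse powers of the area is known for the simpler count with all spins equal to $1/2$ [13]. For individual eigenvalues, Ghosh and Mitra [14] observed that each class of commensurable spins adds a constraint, and hence a term $-\frac12\log a$, but did not compute the total.

The link between error terms and Diophantine approximation is familiar from renewal theory and the analysis of algorithms [15,16]. In particular, Boyer [15] obtains convergence faster than any power for smooth test functions. The sharp cutoff that defines the entropy needs more, because with finitely many spins its jumps would decay only as a power of $a$. We need a bound on the simultaneous approximation of a growing number of square roots. Schmidt's theorem [17] concerns a fixed number of them and is ineffective, and the general effective bounds for linear forms deteriorate exponentially with their number [18]. We prove a suitable bound below.

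The new results are the following. All hold for the three countings.

- The exact entropy has an asymptotic expansion to all orders in $1/a$, and its oscillating part is at most $\exp[-(\log a)^{3/2}/\log\log a]$ for large $a$.
- A bound with explicit constants excludes a revival of the staircase for all $a\ge10^{11}$.
- The envelope of the degeneracy spectrum is determined up to a factor $1+o(1)$. It has no bands, and its logarithm has a correction of order $(\log a)^2$.
- No continuous function approximates the entropy to better than $\exp[-(\log a)^2/4\pi\gamma]$.

Section II fixes the notation. Section III deals with the entropy and section IV with the degeneracy spectrum. Section V combines the results, and section VI gives our conclusions. Appendix A contains two estimates for Poisson variables.

## II. The counting prescriptions

Areas are measured in units of $4\pi\gamma\ell_P^2$, so a puncture of spin $k/2$ contributes $\ell_k=\sqrt{k(k+2)}$. A configuration $c$ lists the number $N_k$ of punctures with each label $k\ge1$, and $\mathcal C(b)$ is the set of configurations with $\sum N_k\ell_k=b$. Following [7], the degeneracy spectrum and the entropy, for any real $a\geq 0$, are

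$$D(b)=\sum_{c\in\mathcal C(b)}\frac{(\sum N_k)!}{\prod N_k!}\int\prod_k\chi_k(\omega)^{N_k}\,d\nu(\omega),\qquad e^{S(a)}=\sum_{b\le a}D(b),\tag{2.1}$$

with $D(0)=1$. The characters $\chi_k$ and the probability measure $\nu$ on $[-\pi,\pi]$ are given in the following table.

| Counting | $\chi_k(\omega)$ | $d\nu$ | $\Pi(a)$ |
|---|---|---|---|
| DL | $2\cos k\omega$ | $d\omega/2\pi$ | $(2\pi va/\mu)^{-1/2}$ |
| GM | $\sin(k+1)\omega/\sin\omega$ | $d\omega/2\pi$ | $(2\pi va/\mu)^{-1/2}$ |
| ENP | $\sin(k+1)\omega/\sin\omega$ | $\sin^2\omega\,d\omega/\pi$ | $\sqrt{2/\pi}\,(va/\mu)^{-3/2}$ |
| No constraint | either | unit mass at $0$ | $1$ |

The last column is the leading behavior of $\int e^{-va\omega^2/2\mu}d\nu$, where $\mu$ and $v$ are defined as follows. Let

$$f(s,\omega)=\sum_{k\ge1}\chi_k(\omega)e^{-s\ell_k},$$

and let $s_0>0$ solve $f(s_0,0)=1$. The area law requires $s_0=\pi\gamma$, with $\gamma=0.237\ldots$ for DL and $\gamma=0.274\ldots$ for GM and ENP [7]. We only use $0.74<s_0<0.87$. Put

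$$d_k=\chi_k(0),\quad p_k=d_ke^{-s_0\ell_k},\quad v_k=-\frac{\chi_k''(0)}{d_k},\quad \mu=\sum p_k\ell_k,\quad v=\sum p_kv_k .$$

Then $\sum p_k=1$, $p_1>0.44$ and $\mu\ge\sqrt3$. Summing (2.1) over the spectrum gives

$$\sum_bD(b)e^{-sb}=\int\frac{d\nu(\omega)}{1-f(s,\omega)},\qquad \operatorname{Re}s>s_0.\tag{2.2}$$

In every case $\chi_1=2\cos\omega$, and $\chi_k$ is a sum of $d_k\le k+1$ cosines of frequency at most $k$. Hence

$$|\chi_k|\le d_k,\qquad 0\le d_k-\chi_k(\omega)\le\tfrac12d_k\ell_k^2\omega^2.\tag{2.3}$$

Since $k+0.73<\ell_k<k+1$, for $\sigma\ge0.7$ we have

$$\sum_kd_k\ell_k^je^{-\sigma\ell_k}\le1.21\sum_{n\ge1}n^{j+1}2^{-n}\le 8,\ 32,\ 182\quad\text{for }j=1,2,3.\tag{2.4}$$

We write $\|x\|$ for the distance from $x$ to the nearest integer.

## III. The entropy to all orders

**Result 1.** *For each counting there is an increasing, convex, real analytic function $\bar S$, given by (3.5), with the asymptotic expansion*

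$$\bar S(a)\sim s_0a+\log\frac{\Pi(a)}{s_0\mu}+\sum_{j\ge1}\frac{c_j}{a^j}.\tag{3.1}$$

*For every $a\ge10^{11}$,*

$$|S(a)-\bar S(a)|\le10^{11}(\log a)^{5/2}a^{-3/2}.\tag{3.2}$$

*For every $a$ beyond a computable threshold,*

$$|S(a)-\bar S(a)|\le\varepsilon(a):=\exp\left[-\frac{(\log a)^{3/2}}{\log\log a}\right].\tag{3.3}$$

The proof has four steps.

1. Define $\bar S$ from the real pole of the integrand in (2.2).
2. Bound $S-\bar S$ in terms of how nearly commensurable the $\ell_k$ are.
3. Estimate this explicitly for four spins, which gives (3.2).
4. Estimate it for a growing number of spins, which gives (3.3).

### A. Step 1: The real pole

Let $|\omega|\le\omega_0:=1/40$ and $|s-s_0|\le1/50$. By (2.3) and (2.4),

$$|\partial_sf+\mu|\le32|s-s_0|+91\omega^2<0.7 .$$

Thus $\operatorname{Re}(-\partial_sf)>1$, and $|f(s,\omega)-f(s',\omega)|\ge|s-s'|$ on this disc. We also have

$$\omega^2/12\le p_1(1-\cos\omega)\le1-f(s_0,\omega)\le16\omega^2 .$$

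So $1-f$ has exactly one zero $s(\omega)$ in the disc. It is real, simple, even and analytic in $\omega$, and

$$\omega^2/96\le s_0-s(\omega)\le16\omega^2,\qquad|1-f(s,\omega)|\ge|s-s(\omega)|.\tag{3.4}$$

We define

$$e^{\bar S(a)}=\int_{|\omega|\le\omega_0}A(\omega)e^{as(\omega)}d\nu(\omega),\qquad A(\omega)=\frac1{s(\omega)\,|\partial_sf(s(\omega),\omega)|}.\tag{3.5}$$

Here $1/8\le A\le1.4$. This is a positive superposition of growing real exponentials, so $\bar S$ is increasing and convex.

Without the constraint, $\bar S(a)=s_0a-\log(s_0\mu)$ exactly. With it, Laplace's method gives (3.1), because $s(\omega)=s_0-\kappa_2\omega^2+\kappa_4\omega^4+\cdots$ with $\kappa_2=v/2\mu$. For instance, write $A\,d\nu\propto|\omega|^{2\beta-1}(1+\kappa\omega^2+\cdots)d\omega$, with $\beta=1/2$ for DL and GM and $\beta=3/2$ for ENP. Then

$$c_1=\beta\kappa/\kappa_2+\beta(\beta+1)\kappa_4/\kappa_2^2 .$$

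We also need a crude lower bound. Restrict (3.5) to $|\omega|\le w=1/(4\sqrt a)$, a set of measure at least $w^3/5$. This gives

$$e^{\bar S(a)}\ge\frac{e^{s_0a}}{2560\,e\,a^{3/2}}\ge\frac{e^{s_0a}}{a^2}\qquad(a\ge10^8).\tag{3.6}$$

### B. Step 2: The complex poles

These are controlled by the function

$$V(t)=\sum_kp_k\,(1-|\cos t\ell_k|)\ \ge\ 4\sum_kp_k\|t\ell_k/\pi\|^2.\tag{3.7}$$

**Criterion.** *Let $a\ge10^8$, $T\ge1$, $J=\lceil\log(a^3T)\rceil$ and $\Delta=32J/a$. Suppose that $T\ge30J$, that $\Delta\le10^{-4}$, and that $V(t)\ge\Delta$ for $10^{-2}\le t\le T$. Then $|S(a)-\bar S(a)|\le5J/T$.*

*A region with at most one pole.* The characters are real, so

$$\operatorname{Re}\,[1-f(s_0+it,\omega)]=\sum_kp_k\Big(1-\frac{\chi_k(\omega)}{d_k}\cos t\ell_k\Big)\ge V(t)$$

for every $\omega$. This uniformity is what lets us include the projection constraint. If $|t|<10^{-2}$ and $|\omega|>\omega_0$, the first term alone is at least $p_1(1-\cos\omega_0)>10^{-4}$.

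Consider $s=\sigma+it$ in the rectangle $|\sigma-s_0|\le2J/a$, $|t|\le T$. Since $|\partial_sf|\le8$, we have $|1-f|\ge\Delta/2$ there, unless both $|t|<10^{-2}$ and $|\omega|\le\omega_0$. In that case (3.4) applies. Hence $s(\omega)$ is the only possible zero in the rectangle. Moreover, for each $\omega$ we can choose $\sigma_\omega\in\{s_0-J/a,\ s_0-2J/a\}$ such that $|1-f|\ge J/2a$ on the segment $\sigma=\sigma_\omega$, $|t|\le T$.

*An auxiliary average.* Let $h=eJ/T<0.1$, and let $\xi$ be a sum of $J$ independent variables uniform on $[-h/J,h/J]$. Then $|\xi|\le h$, and for $0<\sigma\le1$

$$\Phi(s):=\langle e^{s\xi}\rangle=\Big(\frac{\sinh(sh/J)}{sh/J}\Big)^J,\qquad|\Phi(s)|\le e^h\min\Big\{1,\Big(\frac T{e|t|}\Big)^J\Big\}.$$

For $b=a\pm h$, inversion of (2.2) gives the absolutely convergent integral

$$\langle e^{S(b+\xi)}\rangle=\int d\nu(\omega)\,\frac1{2\pi i}\int_{\sigma=s_0+1/a}\frac{e^{bs}\,\Phi(s)}{s\,[1-f(s,\omega)]}\,ds .$$

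*Moving the contour.* We move the part $|t|\le T$ to $\sigma=\sigma_\omega$. The residues at $s(\omega)$, integrated over all $|\omega|\le\omega_0$, give $\langle e^{\bar S(b+\xi)}\rangle$. In units of $e^{s_0b-J}$, and using $e^{b/a+h}<\pi$, the other terms are bounded as follows.

- On the half-lines $|t|>T$ we have $|1-f|\ge1-e^{-\sqrt3/a}\ge1/a$. They give at most $a/J$.
- The horizontal segments have length at most $3J/a$, and $|1-f|\ge16J/a$ on them. They give at most $1$.
- On the vertical segment $\int dt/|s|\le3+2\log T\le2J$. It gives at most $(1.11/2\pi)(2a/J)(2J)<0.71a$.
- If $s(\omega)<\sigma_\omega$, the pole is not crossed and its residue must be subtracted. It is then at most $2$.

Since $J\ge55$, the total is less than $a$. By (3.6),

$$\big|\langle e^{S(b+\xi)}\rangle-\langle e^{\bar S(b+\xi)}\rangle\big|\le a\,e^{s_0b-J}\le2e^{\bar S(a)}/T .$$

*Removing the average.* As $S$ is nondecreasing,

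$$\langle e^{S(a-h+\xi)}\rangle\le e^{S(a)}\le\langle e^{S(a+h+\xi)}\rangle .$$

Also $0<\bar S'\le s_0$, so $|\bar S(b+\xi)-\bar S(a)|\le x:=2s_0h<4.8J/T$. Therefore

$$e^{-x}-2/T\le e^{S(a)-\bar S(a)}\le e^x+2/T .$$

It follows that $|S-\bar S|\le x+3/T\le5J/T$, which proves the criterion.

### C. Step 3: An explicit bound from four spins

We use the classical norm argument [17] for the labels $k=1,3,5,7$. Their values $\ell_k^2=3,15,35,63$ all divide $315$, and $\ell_1\ell_3\ell_5\ell_7=315$.

Let $T\ge3$, $10^{-2}\le t\le T$ and $\theta=t/\pi$. Let $y_k$ be an integer nearest to $\theta\ell_k$. Put $z_k=y_k/\ell_k$ and $E=\sum|z_k-\theta|<0.6$, where sums run over these four labels. Consider

$$\begin{aligned}&(z_1+z_3+z_5+z_7)(z_1+z_3-z_5-z_7)(z_1-z_3+z_5-z_7)(z_1-z_3-z_5+z_7)\\&\qquad=\sum z_k^4-2\sum_{j<k}z_j^2z_k^2+8z_1z_3z_5z_7 .\end{aligned}$$

The right side is an integer divided by $315^2$. Suppose that the $y_k$ are not all zero. Then no factor on the left vanishes, because $\sqrt3,\sqrt{15},\sqrt{35},\sqrt7$ are linearly independent over $\mathbb Q$. The first factor is at most $4\theta+E\le2T$ in absolute value, and the others are at most $E$. Thus $2TE^3\ge315^{-2}$.

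From $p_k\ge2e^{-0.87\ell_k}$, the four $p_k$ exceed $0.44$, $0.068$, $0.011$ and $0.002$. Hence $\sum(p_k\ell_k^2)^{-1}<13$. The Cauchy-Schwarz inequality and (3.7) give $E^2\le13V/4$, and so

$$V(t)\ge T^{-2/3}/12000.\tag{3.8}$$

If all four $y_k$ vanish, then $V\ge12p_1\theta^2>5\cdot10^{-5}$, and (3.8) still holds.

For $a\ge10^{11}$ take $T=[a/(2\cdot10^6\log a)]^{3/2}$. Then $J\le5\log a$, $T\ge30J$, and

$$\Delta\le\frac{160\log a}{a}\le\frac{T^{-2/3}}{12000}<10^{-4}.$$

The criterion gives $|S-\bar S|\le25\log a/T$, which implies (3.2).

### D. Step 4: Many spins at once

**Lemma.** *Let $K$ be an integer larger than a computable constant, and put*

$$B=\frac{K^{3/2}\sqrt{\log\log K}}{2\log K}.$$

*Then every real $\theta$ with $1\le\theta\le e^B$ satisfies $\max_{k\le K}\|\theta\ell_k\|\ge e^{-7K}$.*

The tools are standard in transcendence theory: an auxiliary function from the pigeonhole principle, and a Wronskian [19]. The balance between height and smallness is the one known for polynomials with a zero of high order [20]. The special feature here is that a single auxiliary function gives linear forms in the $\ell_k$ at many integers, and its Wronskian cannot vanish to high order at all of them.

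*The auxiliary function.* Let $\ell(x)=\sqrt{x(x+2)}$ be the branch that is holomorphic off $[-2,0]$ and positive for $x>0$. Set

$$m=\lfloor K/\log K\rfloor,\qquad H=\lceil e^K\rceil,\qquad\Lambda=\big\lceil m\sqrt{K/\log\log K}\,\big\rceil .$$

We consider

$$R(x)=\sum_{i=0}^{m-1}F_i(x),\qquad F_i(x)=P_i(x)\,\ell(x+i)^{4m+1},$$

where the $P_i$ have degree less than $m$ and integer coefficients of absolute value at most $H$.

For $|x|\ge2m$ we have $|\ell(x+i)|\le2|x|$. Hence $|F_i(x)|\le|x|^{5m}Y/m$, where $Y=m^2H2^{4m+1}=e^{K+o(K)}$. By Cauchy's inequality,

$$R(x)=x^{5m}\sum_{l\ge0}r_l\,(2m/x)^l,\qquad r_l\in[-Y,Y].$$

Divide $[-Y,Y]^\Lambda$ into $Z^\Lambda$ equal cubes, with $Z=\lfloor H^{m^2/\Lambda}\rfloor$. There are $(H+1)^{m^2}>Z^\Lambda$ choices of coefficients in $\{0,\dots,H\}$, so two of them place $(r_0,\dots,r_{\Lambda-1})$ in the same cube. Their difference gives polynomials $P_i$, not all zero, with $|r_l|\le2Y/Z$ for $l<\Lambda$. We fix this choice.

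On the annulus $K/4\le|x|\le K$ we now have

$$|R(x)|\le K^{5m}\,Y\left[4/Z+2\,(8/\log K)^\Lambda\right].$$

Both $\log Z$ and $\Lambda\log(\frac18\log K)$ equal $(2+o(1))B$, whereas $K^{5m}Y\le e^{6K+o(K)}$. For large $K$ it follows that $|R|\le\frac12e^{-B}$ and $|F_i|\le e^{7K}/2m$ on the annulus.

Let $n\in[K/2,3K/4]$ be an integer and let $0\le j\le2m$. Cauchy's inequality on $|x-n|=2m$, together with $j!\le(2m)^j$, gives

$$|R^{(j)}(n)|\le\tfrac12e^{-B},\qquad|F_i^{(j)}(n)|\le\frac{e^{7K}}{2m}.\tag{3.9}$$

*The derivatives.* Since $\ell\ell'=x+1$, each differentiation lowers the exponent of $\ell$ by at most two and introduces no denominator. The exponent $4m+1$ therefore guarantees that

$$F_i^{(j)}(x)=P_{ij}(x)\,\ell(x+i),\qquad P_{ij}\in\mathbb Z[x],\quad\deg P_{ij}<5m\qquad(j\le2m).\tag{3.10}$$

*The choice of $n$.* The nonzero $F_i$ are linearly independent over $\mathbb C$. Indeed, in a linear relation the term with the largest $i$ would be the only one branched at $x=-i-2$. Their Wronskian $W$ is therefore not identically zero.

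By (3.10), $W$ is a polynomial of degree less than $5m^2$ times a product of factors $\ell(x+i)$. The interval $[K/2,3K/4]$ contains at least $5m$ integers. We can thus choose one of them, $n$, at which $W$ vanishes to order less than $m$.

*A nonzero integer.* Let $y_k$ be an integer nearest to $\theta\ell_k$. It is nonzero because $\theta\ge1$. Put

$$G(x)=\sum_i\frac{y_{n+i}}{\ell_{n+i}}F_i(x).$$

By (3.10), $G^{(j)}(n)=\sum_iP_{ij}(n)\,y_{n+i}$ is an integer for $j\le2m$.

Suppose that all these integers vanish. Replacing one nonzero $F_i$ by $G$ multiplies $W$ by a nonzero constant. The new column consists of derivatives of $G$ of order less than $m$, each of which vanishes at $n$ to order greater than $m$. This contradicts the choice of $n$.

So for some $j\le2m$, using (3.9) and $n+i\le K$,

$$1\le|G^{(j)}(n)|\le\theta|R^{(j)}(n)|+\sum_i|F_i^{(j)}(n)|\frac{\|\theta\ell_{n+i}\|}{\ell_{n+i}}\le\frac12+\frac{e^{7K}}2\max_{k\le K}\|\theta\ell_k\| .$$

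This proves the lemma.

To obtain (3.3), take $K=\lfloor\frac1{16}\log a\rfloor$ and $T=e^B$. For large $a$ we have $p_k\ge e^{-K}$ for all $k\le K$. The lemma and (3.7) give

$$V(t)\ge e^{-15K}\ge a^{-15/16}\qquad(\pi\le t\le T).$$

On $[10^{-2},\pi]$, $V$ is bounded below by a positive constant, by (3.8). Since $J=O(\log^2a)$, the criterion applies and gives $|S-\bar S|\le5Je^{-B}$. Finally,

$$B\sim\frac{(\log a)^{3/2}\sqrt{\log\log\log a}}{128\,\log\log a},$$

so (3.3) follows. All the thresholds used are computable. This completes the proof of Result 1.

Result 1 also covers the entropy defined with an area interval. Since $\bar S'\to s_0$, subtracting the counts at the two ends gives

$$\sum_{a-\delta<b\le a+\delta}D(b)=(1+o(1))\,2\sinh(s_0\delta)\,e^{\bar S(a)},$$

uniformly for $\varepsilon(a)^{1/2}\le\delta\le1$. No bands are visible even with a resolution finer than any power of $1/a$.

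## IV. Detailed analysis of the degeneracy spectrum

Result 1 does not determine the degeneracy of individual eigenvalues, where the bands are most visible for small areas. To study it we use the classification of [7].

Call $k$ *fundamental* if it is the smallest label for which $k(k+2)$ has a given squarefree part. Let $\mathcal F=\{1,2,3,4,5,7,\dots\}$ be the set of these labels. By the solution of the Pell equation, every label is uniquely of the form

$$k_\alpha=T_\alpha(k+1)-1,\qquad\text{with}\quad\ell_{k_\alpha}=u_\alpha\ell_k,\quad u_\alpha=U_{\alpha-1}(k+1),\tag{4.1}$$

where $k\in\mathcal F$, $\alpha\ge1$, and $T_\alpha$, $U_\alpha$ are the Chebyshev polynomials. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$. Every eigenvalue therefore has a unique expression $b=\sum_{k\in\mathcal F}q_k\ell_k$ with integers $q_k\ge0$.

Let $\mathbb P_\tau$ be the law under which the $N_k$ are independent Poisson variables with means $\tau p_k$. For $k\in\mathcal F$ the variables $Q_k=\sum_\alpha u_\alpha N_{k_\alpha}$ are independent. Write their means and variances as $\tau\bar q_k$ and $\tau w_k$, and define

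$$I=\sum_{k\in\mathcal F}\frac{\bar q_k^{\,2}}{w_k},\qquad M_k(\tau)=\max_q\mathbb P_\tau(Q_k=q),\qquad M(\tau)=\prod_{k\in\mathcal F}M_k(\tau).$$

**Result 2.** *Let $g=2$ for the DL, GM and ENP countings, and $g=1$ without the constraint. For every fixed $\delta>0$, as $a\to\infty$,*

$$\max_{a\le b\le a+\delta}D(b)e^{-s_0b}=(1+o(1))\;g\,\Pi(a)\sqrt{\frac{2\pi a}{\mu I}}\;M(a/\mu).\tag{4.2}$$

*With $L=\log a$ and $\mu_{\rm M}$ the Möbius function, for every fixed $n\ge1$,*

$$\log\max_{a\le b\le a+\delta}D(b)=s_0a-\frac L4\sum_{j=1}^n\frac{j\,\mu_{\rm M}(j)}{j+1}\Big(\frac{2L}{s_0}\Big)^{1/j}+O\big(L^{1+1/(n+1)}\big).\tag{4.3}$$

The proof has three steps.

1. Evaluate $M$ by counting fundamental labels.
2. Write $D(b)$ as an integral of a product over these labels.
3. Maximize the integral over the eigenvalues in $[a,a+\delta]$.

### A. Step 1: Counting fundamental solutions

Put $\lambda_k=\tau p_k$. Appendix A shows that the $p_k$ decrease geometrically, and that $\bar q_k$ and $w_k$ both equal $p_k[1+O((4/5)^k)]$. It also shows that, for $\lambda_k\ge1$,

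$$\mathbb P_\tau(Q_k=q)=\frac1{\sqrt{2\pi\tau w_k}}\left[e^{-(q-\tau\bar q_k)^2/2\tau w_k}+O(\lambda_k^{-1/2})\right],\tag{4.4}$$

uniformly in $k$, $q$ and $\tau$. For bounded $\lambda_k$ we also use $1\ge M_k\ge\mathbb P_\tau(Q_k=0)=e^{-O(\lambda_k)}$. When we add the logarithms, the errors form geometric series. With $\log_+=\max(\log,0)$ we get

$$\log M(\tau)=-\frac12\sum_{k\in\mathcal F}\log_+(2\pi\tau p_k)+O(1).$$

Now $\log p_k=-s_0(k+1)+O(\log(k+1))$, and only $O(L)$ terms contribute when $\tau=a/\mu$. If $\rho(X)$ is the number of $k\in\mathcal F$ with $k+1\le X$, this gives

$$\log M(a/\mu)=-\frac{s_0}2\int_0^{L/s_0}\rho(X)\,dX+O(L\log L).$$

By (4.1) and $T_j\circ T_\alpha=T_{j\alpha}$, the usual Möbius inversion gives

$$\rho(X)=\sum_{j\ge1}\mu_{\rm M}(j)\;\#\{x\in\mathbb Z:\ x\ge2,\ T_j(x)\le X\}.$$

Since $\frac12(2x-1)^j\le T_j(x)\le\frac12(2x)^j$, the $j$th count is $\frac12(2X)^{1/j}+O(1)$, and only $O(\log X)$ of the counts are nonzero. Keeping $n$ terms and integrating, we find

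$$\log M(a/\mu)=-\frac L4\sum_{j=1}^n\frac{j\,\mu_{\rm M}(j)}{j+1}\Big(\frac{2L}{s_0}\Big)^{1/j}+O\big(L^{1+1/(n+1)}\big).\tag{4.5}$$

Thus (4.3) will follow from (4.2).

### B. Step 2: Factorizing the degeneracy

Inserting $N!=\int_0^\infty\tau^Ne^{-\tau}d\tau$ in (2.1) gives the exact formula

$$D(b)e^{-s_0b}=\int_0^\infty\sum_{c\in\mathcal C(b)}\mathbb P_\tau(c)\,\Psi(c)\,d\tau,\qquad\Psi(c)=\int\prod_k\Big(\frac{\chi_k}{d_k}\Big)^{N_k}d\nu\in[0,1].\tag{4.6}$$

The Chebyshev recurrences, taken modulo 2, give $u_\alpha\equiv\alpha$ and $k_\alpha\equiv\alpha k$. Every $c\in\mathcal C(b)$ therefore satisfies

$$\sum_kkN_k\equiv\sum_{k\in\mathcal F}kq_k\pmod2 .$$

We call $b$ even or odd accordingly. Since $\chi_k(\omega+\pi)=(-1)^k\chi_k(\omega)$, odd eigenvalues have $D(b)=0$ in the three constrained countings.

Let $\tau_0=a/\mu$ and $\tau_\pm=\tau_0\pm a^{3/5}$. Appendix A shows that $\Psi$ is asymptotically constant on the configurations that matter. More precisely,

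$$D(b)e^{-s_0b}=(1+o(1))\,g\,\Pi(a)\int_{\tau_-}^{\tau_+}\prod_{k\in\mathcal F}\mathbb P_\tau(Q_k=q_k)\,d\tau+O\big(e^{-a^{0.004}}\big).\tag{4.7}$$

This holds uniformly for even $b\in[a,a+\delta]$, and for all $b$ in this interval if there is no constraint. By (4.5), the last term is negligible compared with the right side of (4.2).

### C. Step 3: Locating the maximum

Let $\mathcal F_1$ consist of the $O(L)$ fundamental labels with $\tau_0p_k\ge a^{1/4}$, and let $\mathcal F_2$ be the rest. Take $\tau\in[\tau_-,\tau_+]$. By (4.4),

$$\prod_{\mathcal F_1}\frac{\mathbb P_\tau(Q_k=q_k)}{M_k(\tau_0)}=\exp\Big[-\sum_{\mathcal F_1}\frac{(q_k-\tau\bar q_k)^2}{2\tau_0w_k}\Big]+O(La^{-1/8}).\tag{4.8}$$

The integral of the error over $[\tau_-,\tau_+]$ is $o(\sqrt a)$.

Let $P'_\tau$ be the joint law of the $Q_k$ with $k\in\mathcal F_2$. The total weight $\sum p_{k_\alpha}$ of these classes is $O(a^{-3/4})$. Passing from $\tau_-$ to $\tau$ therefore adds an independent increment that vanishes with probability $1-O(a^{-3/20})$. A convolution cannot increase the largest probability, so for every value $q'$

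$$(1-o(1))\,P'_{\tau_-}(q')\le P'_\tau(q')\le\max P'_{\tau_-}.\tag{4.9}$$

In particular, $\max P'_{\tau_-}=(1+o(1))\prod_{\mathcal F_2}M_k(\tau_0)$.

*Upper bound.* The sum in (4.8) is a nonnegative quadratic in $\tau$ with leading coefficient $(I+o(1))/2\tau_0$. The integral of (4.8) is thus at most $(1+o(1))\sqrt{2\pi\tau_0/I}$. Together with (4.7) and (4.9), this gives the upper bound in (4.2).

*Lower bound.* For $k\in\mathcal F_1$ choose $q_k$ to be an integer nearest to $\tau_0\bar q_k$. For $k\in\mathcal F_2$ choose a most probable value of $Q_k$ at $\tau_-$. In the second case $q_kM_k(\tau_-)\le\tau_-\bar q_k$ and $1/M_k(\tau_-)=O(a^{1/8})$, so $q_k=O(a^{1/8}\tau_0p_k)$. Since $\sum_{\mathcal F}\bar q_k\ell_k=\mu$, we obtain

$$\sum_{\mathcal F}q_k\ell_k=a+O(La^{3/8}).$$

Changing $q_1$ by $O(La^{3/8})$ makes this eigenvalue even and brings it within a bounded distance of $a$. The group $2\ell_1\mathbb Z+\ell_2\mathbb Z$ is dense in $\mathbb R$. Further changes of $q_1$ and $q_2$, bounded in terms of $\delta$, therefore place it in $[a,a+\delta]$ and keep it even.

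For the resulting eigenvalue,

$$\sum_{\mathcal F_1}\frac{(q_k-\tau_0\bar q_k)^2}{\tau_0w_k}=O(L^2a^{-1/4})\to0 .$$

The integral of (4.8) is then $(1+o(1))\sqrt{2\pi\tau_0/I}$, and the two sides of (4.9) agree asymptotically. This completes the proof of Result 2.

Two consequences deserve comment. First, the right side of (4.2) does not depend on $\delta$. By (4.4) and (4.9), it changes only by a factor $1+o(1)$ under a bounded shift of $a$. Once the growth $e^{s_0b}$ is removed, the peaks and the valleys of the degeneracy spectrum therefore reach the same height.

Second, the first terms of (4.3) are

$$\log\max D=\pi\gamma a-\frac{L^2}{4\pi\gamma}+\frac L6\Big(\frac{2L}{\pi\gamma}\Big)^{1/2}+\frac{3L}{16}\Big(\frac{2L}{\pi\gamma}\Big)^{1/3}+O(L^{6/5}).\tag{4.10}$$

The $L^2$ term is the total effect of the constraints noticed in [14]. About $L/s_0$ classes are populated, and they cost $L/4$ each on average. The positive terms arise because labels such as $k=6$ or $k=16$, which are higher solutions of a Pell equation, impose no new constraint.

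## V. Summary for the different countings

The entropy jumps at an eigenvalue $b$ by at least $D(b)e^{-S(b)}$, and Result 1 gives $e^{S(b)}=O(e^{s_0b})$. Apply (4.10) to the interval $[a+\frac12,a+1]$. Since the $L^{3/2}$ term is positive, for large $a$ this interval contains a jump larger than $2e^{-L^2/4\pi\gamma}$. A continuous function must miss $S$ by at least half of that jump. Combining this with (3.3) gives the following.

**Result 3.** *For each counting and all sufficiently large $a$,*

$$\exp\left[-\frac{(\log a)^2}{4\pi\gamma}\right]\le\sup_{a\le b\le a+1}|S(b)-\bar S(b)|\le\exp\left[-\frac{(\log a)^{3/2}}{\log\log a}\right].$$

*The lower bound also holds with any continuous function in place of $\bar S$.*

The table compares the leading corrections to the area law. Those for $S$ confirm the values quoted in [7]. Unlike them, the correction for a single eigenvalue depends on $\gamma$.

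| Counting | $\gamma$ | Correction to $S$ | Correction to $\log\max D$ |
|---|---|---|---|
| DL | $0.237\ldots$ | $-\frac12\log a$ | $-(0.335\ldots)(\log a)^2$ |
| GM | $0.274\ldots$ | $-\frac12\log a$ | $-(0.290\ldots)(\log a)^2$ |
| ENP | $0.274\ldots$ | $-\frac32\log a$ | $-(0.290\ldots)(\log a)^2$ |

## VI. Conclusions

The question raised in [7] has a negative answer for all three countings. The steps of the entropy disappear to every order in $1/a$, and the bands disappear from the envelope of the degeneracy spectrum.

There is also no intermediate regime at astrophysical sizes. The bound (3.2) applies from $a=10^{11}$, a mass of about two grams, where it is close to $10^{-2}$, and it decreases from there. The steps seen for small black holes have a height of about $1/2$. For a solar mass, $a\approx10^{77}$ and the bound is below $10^{-98}$.

The exact decay rate of the remainder is still open, because the exponents $3/2$ and $2$ in Result 3 do not match. The threshold for (3.3) is also very large, so (3.2) is the bound to use at physical areas. We conjecture that the lower bound gives the true order. By the criterion of section III, it would be enough to show that, for every $\eta>0$ and all large $a$, one has $V(t)\ge(\log a)^3/a$ for $10^{-2}\le t\le\exp[(1-\eta)(\log a)^2/4\pi\gamma]$.

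## Appendix A: Estimates for Poisson variables

### A.1 The local estimate (4.4)

Since $\ell_{k+1}-\ell_k>1$ and $d_{k+1}/d_k\le3/2$, we have $p_{k+1}\le\frac34p_k$. Also $k_2\ge2k$ and $u_\alpha\le k_\alpha$, so

$$\sum_{\alpha\ge2}u_\alpha^3\,p_{k_\alpha}\le p_k\sum_{j\ge2k}j^3(3/4)^{j-k}=O\big((4/5)^kp_k\big).$$

This gives the stated estimates for $\bar q_k=\sum_\alpha u_\alpha p_{k_\alpha}$ and $w_k=\sum_\alpha u_\alpha^2p_{k_\alpha}$.

The characteristic function of $Q_k$ is $e^{\psi}$. We compare it with $e^{\psi_0}$, where

$$\psi(\phi)=\tau\sum_\alpha p_{k_\alpha}(e^{iu_\alpha\phi}-1),\qquad\psi_0(\phi)=i\tau\bar q_k\phi-\tfrac12\tau w_k\phi^2 .$$

On $[-\pi,\pi]$ we have $|\psi-\psi_0|=O(\lambda_k|\phi|^3)$. Both real parts are at most $-2\lambda_k\phi^2/\pi^2$, because $u_1=1$. Hence

$$|e^\psi-e^{\psi_0}|=O\big(\lambda_k|\phi|^3e^{-2\lambda_k\phi^2/\pi^2}\big),$$

whose integral is $O(1/\lambda_k)$. The integral of $|e^{\psi_0}|$ over $|\phi|>\pi$ is also $O(1/\lambda_k)$. Fourier inversion gives (4.4).

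### A.2 The reduction (4.7)

For $\tau\le\sqrt a$, the exponential Markov inequality bounds the probability of an area at least $a$ by

$$\exp\Big[-a/2+\tau\sum p_k(e^{\ell_k/2}-1)\Big]=e^{-a/2+O(\sqrt a)} .$$

For $\tau\ge\sqrt a$, call $c$ *typical* if $|N_k-\tau p_k|\le\tau^{0.55}$ for $k\le\tau^{0.01}$, and $N_k=0$ for all larger $k$. A Poisson variable of mean $\lambda$ deviates from it by more than $x$ with probability at most $2e^{-x^2/2(\lambda+x)}$. With the geometric decay of $p_k$, this shows that atypical configurations have probability $O(e^{-\tau^{0.01}/4})$.

These two contributions to (4.6) are together $O(e^{-a^{0.004}})$. A typical configuration has area $\mu\tau+O(\tau^{0.57})$, so it can belong to $\mathcal C(b)$ only if $\tau\in[\tau_-,\tau_+]$.

It remains to evaluate $\Psi$ for such a configuration. Without the constraint, $\Psi=1$. With it, and for even $b$, $\Psi$ is twice the integral over $|\omega|\le\pi/2$. On $a^{-0.4}\le|\omega|\le\pi/2$ the integrand is at most $|\cos\omega|^{N_1}$ in absolute value, which is smaller than any power of $1/a$. On $|\omega|\le a^{-0.4}$ its logarithm is

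$$-\frac{\omega^2}2\sum_kN_kv_k+O\Big(\omega^4\sum_kN_kk^4\Big)=-\frac{va}{2\mu}\omega^2+O(a^{-0.2}),$$

because $\sum N_kv_k=v\tau_0+O(a^{0.6})$ and $\sum N_kk^4=O(a)$. Therefore $\Psi=(1+o(1))\,g\,\Pi(a)$ uniformly.

Finally we restore the atypical configurations, at a cost $O(e^{-a^{0.004}})$, and use

$$\sum_{c\in\mathcal C(b)}\mathbb P_\tau(c)=\prod_{k\in\mathcal F}\mathbb P_\tau(Q_k=q_k).$$

This gives (4.7).
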